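\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Counting representable matroids with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We lower Nelson's upper bound on the number of representable $n$-element matroids by a factor of $2^{2n^2}$. The new bound holds even when each matroid is weighted by the degree of its realisation space, and we show that this weighted count is $2^{n^3/4-(3/8)n^2\log n+O(n^2)}$.
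\end{abstract}
\maketitle

\section{Introduction}

A \emph{matroid} $M$ of rank $r$ on $[n]=\{1,\dotsc,n\}$ is given by a nonempty family $\cB(M)$ of $r$-subsets, its \emph{bases}, that obeys the basis exchange axiom. The other $r$-subsets are its \emph{nonbases}. An $r\times n$ matrix over a field $\bF$ \emph{represents} $M$ if its nonsingular $r\times r$ submatrices are those indexed by $\cB(M)$. These matrices form the \emph{realisation space} $\Gamma_\bF(M)\subseteq\bF^{r\times n}$, and $M$ is \emph{representable} if this space is nonempty for some $\bF$. When $\bF$ is algebraically closed, let $\deg_\bF(M)$ be the sum of the degrees of the irreducible components of the Zariski closure of $\Gamma_\bF(M)$. The \emph{degree} $\deg(M)$ is the maximum of $\deg_\bF(M)$ over all such fields, which exists by B\'ezout's inequality. It is a positive integer if $M$ is representable, and zero otherwise. Write $R(n)$ for the number of representable matroids on $[n]$, and $W(n)$ for the sum of their degrees.

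Alon \cite{alon} bounded the number of real and complex matroids, and R\'onyai, Babai and Ganapathy \cite{rbg} gave a bound that applies to any one field. Nelson \cite{nelson} treated all fields at once, proving that $R(n)\le 2^{n^3/4}$ for $n\ge12$. Together with Knuth's lower bound on the number of matroids \cite{knuth}, this shows that almost all matroids are non-representable. With logarithms to base two, Nelson's more precise estimate gives
\begin{equation}\label{old}
\log R(n)\le \tfrac14n^3-\tfrac38n^2\log n+\tfrac54n^2+O(\log n).
\end{equation}
He conjectured that the true coefficient of $n^2\log n$ is $-\frac58$.

We prove a smaller upper bound for the larger quantity $W(n)$.

\begin{theorem}\label{upper}
Let $\gamma=1-\frac18\log\frac{e^3}{2\pi}=0.7904\ldots$. Then
\[\log R(n)\le\log W(n)\le \tfrac14n^3-\tfrac38n^2\log n-\gamma n^2+O(n\log n).\]
\end{theorem}

For $W(n)$, the first two terms are exact.

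\begin{theorem}\label{lower}
We have $\log W(n)=\tfrac14n^3-\tfrac38n^2\log n+O(n^2)$. The same holds with $W(n)$ replaced by the sum of $\deg_\bC(M)$ over all matroids $M$ on $[n]$.
\end{theorem}

Over one fixed field, sums of degrees of this kind can be bounded by B\'ezout's inequality; see Heintz \cite{heintz} and Basu and Parida \cite{bp}. In Theorem~\ref{upper} each matroid may use its own field. The example in \cite{bp} that attains the general bound is built from products of generic linear forms, whereas Theorem~\ref{lower} concerns one specific family of irreducible polynomials. We prove it by counting the common zeros of maximal minors that lie near a random complex matrix.

We do not determine the coefficient of $n^2\log n$ in $\log R(n)$. Theorem~\ref{lower} shows that no argument which also bounds the sum of the degrees can improve on $-\frac38$. We return to this in Section~\ref{last}.

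\section{Subset Sums and Interpolation}

The first lemma isolates the pigeonhole argument of \cite{nelson}.

\begin{lemma}\label{sums}
Let $c,H\ge1$. Suppose that $k$ integer polynomials have coefficients of absolute value at most $c$, span a space of dimension at most $H$ over $\bQ$, and satisfy no nontrivial linear relation with coefficients in $\{0,\pm1\}$. Then $k\le 2H\log(6cH)$.
\end{lemma}
\begin{proof}
We may assume that $k\ge1$. There is a set of at most $H$ monomials whose coefficients determine each element of the span. The $2^k$ subset sums are distinct, so $2^k\le(3kc)^H$. Thus $y=k/H$ satisfies $y\le\log y+\log(3cH)$, and $\log y\le y/2+1$ gives the result.
\end{proof}

The second lemma lets us separate many points with polynomials of small degree. Its proof is the classical B\'ezoutian construction; compare \cite{ss}. We use a theorem of Wiebe (see \cite[Section 2.3]{bh}): if $z_1,\dotsc,z_m$ generate the maximal ideal of an $m$-dimensional regular local ring, and the $m$ elements $f_i=\sum_jq_{ij}z_j$ generate an ideal primary to it, then $\det(q_{ij})\notin(f_1,\dotsc,f_m)$.

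\begin{lemma}\label{interp}
Let $\bF$ be algebraically closed, let $V\subseteq\bF^m$ be the common zero set of some polynomials of degree at most $D$, and let $y$ be an isolated point of $V$. Then some polynomial of degree at most $mD$ vanishes on $V-\{y\}$ but not at $y$.
\end{lemma}
\begin{proof}
Take general linear combinations $f_1,\dotsc,f_m$ of the given polynomials. They still have $y$ as an isolated zero. Let $A$ be the local ring of $\bF[z]/(f_1,\dotsc,f_m)$ at $y$. Write
\[f_i(z)-f_i(x)=\sum_jq_{ij}(x,z)(z_j-x_j)\]
with $\deg q_{ij}\le D$, and let $\Delta(x,z)=\det(q_{ij})$. For $x\in V$, Cramer's rule gives $(z_j-x_j)\Delta(x,z)=0$ in $A$ for all $j$. If $x\ne y$ then some $z_j-x_j$ is a unit of $A$, so $\Delta(x,z)=0$ in $A$. By Wiebe's theorem, $\Delta(y,z)\ne0$ in $A$. Choose a linear map $\varphi\colon A\to\bF$ that is nonzero on $\Delta(y,z)$. Then $x\mapsto\varphi(\Delta(x,z))$ is the required polynomial.
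\end{proof}

\section{The Upper Bound}

From now on $n$ is large and $N=\binom{n}{\lfloor n/2\rfloor}$. In this section $1\le r\le n-1$, and
\[d_r=(r-1)(n-r-1),\qquad h_r=\prod_{i=1}^{r-1}\prod_{j=1}^{n-r-1}(i+j-1).\]
For an $r\times n$ matrix $X$ and $B\subseteq[n]$, let $X_B$ be the submatrix with column set $B$. When $|B|=r$, put $p_B(X)=\det X_B$. A polynomial $p_{B_1}\dotsm p_{B_T}$ is a \emph{product of length $T$}, and its \emph{weight} is $\one_{B_1}+\dots+\one_{B_T}\in\bZ^n$.

\begin{lemma}\label{weight}
The products of length $T$ with any given weight span a space of dimension at most $(T+n)^{d_r}/h_r$.
\end{lemma}
\begin{proof}
By the straightening law \cite{fulton}, the dimension is the number of semistandard tableaux with $r$ rows of length $T$ whose content is the given weight. The entries in row $i$ of such a tableau lie between $i$ and $i+n-r$. For $i\in[r]$ and $j\in[n-r]$, let $\pi_{ij}$ count the entries in row $i$ that are at most $i+j-1$. These numbers lie between $0$ and $T$ and determine the tableau. They weakly increase with $j$ and weakly decrease with $i$.

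The content determines the sum of the $\pi_{ij}$ along each diagonal on which $i+j$ is constant. Each such diagonal has exactly one cell with $i=r$ or $j=1$. So the tableau is determined by the $\pi_{ij}$ with $i<r$ and $j>1$, which form a plane partition in an $(r-1)\times(n-r-1)\times T$ box. By MacMahon's formula \cite[Section 7.21]{stanley}, there are $\prod_{i=1}^{r-1}\prod_{j=1}^{n-r-1}\frac{T+i+j-1}{i+j-1}$ of these.
\end{proof}

As in \cite{rbg,nelson}, we attach to each matroid a product of the minors indexed by its bases. We choose the exponents so that few weights occur. Let $Q=\lceil N/n^2\rceil$ and $L=n^2+n$.

\begin{lemma}\label{round}
For each rank-$r$ matroid $M$ on $[n]$, there is a product $g_M$ of length $QL$, with weight in $\{0,Q,\dotsc,LQ\}^n$, in which $p_B$ occurs if and only if $B\in\cB(M)$.
\end{lemma}
\begin{proof}
Let $w=\sum_{B\in\cB(M)}\one_B$. By Carath\'eodory's theorem, $w=\sum_{i=1}^n\nu_i\one_{B_i}$ for some bases $B_i$ and reals $\nu_i\ge0$. We have $\sum\nu_i=|\cB(M)|\le N$, so there are integers $a_i\ge\nu_i/Q$ with sum $L$. The vector
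\[z=Q\sum_ia_i\one_{B_i}-w=\sum_i(Qa_i-\nu_i)\one_{B_i}\]
is integral and nonnegative. With $t=QL-|\cB(M)|$, it satisfies $\sum_{e\in A}z_e\le t\operatorname{rank}_M(A)$ for all $A\subseteq[n]$, with equality for $A=[n]$.

Replace each element $e$ of $M$ by $z_e$ parallel copies. By Edmonds' theorem \cite{edmonds}, a matroid in which $|A|\le t\operatorname{rank}(A)$ for all $A$ has a partition into $t$ independent sets. Here the parts have total size $tr$, so they are bases. Thus $z$ is a sum of $t$ incidence vectors of bases of $M$. Multiplying $\prod_{B\in\cB(M)}p_B$ by the corresponding minors gives $g_M$.
\end{proof}

\begin{lemma}\label{mult}
For each representable rank-$r$ matroid $M$ on $[n]$, there are a field $\bF$ and at least $\deg(M)/n^2$ products of length $n^4$ that are linearly independent over $\bF$ as functions on $\Gamma_\bF(M)$.
\end{lemma}
\begin{proof}
Choose $\bF$ with $\deg_\bF(M)=\deg(M)$, and let $\Gamma=\Gamma_\bF(M)$. The components of some one dimension have total degree at least $\deg(M)/n^2$. So for a general affine subspace $\Lambda$ of complementary dimension, $\Lambda\cap\Gamma$ has at least that many isolated points.

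Fix a basis $B_0$ of $M$. Each $X\in\Gamma$ is uniquely of the form $gY(z)$, where $g$ is invertible, $Y(z)_{B_0}$ is the identity, and $z\in\bF^{r(n-r)}$ lists the other entries of $Y(z)$. The condition $gY(z)\in\Lambda$ is a linear system $A(z)g=b$ in the $r^2$ entries of $g$, where the entries of $A(z)$ have degree at most one. Let $V$ be the common zero set of the minors of order $r^2+1$ of $[A(z)\mid b]$ and the polynomials $p_B(Y(z))$ for nonbases $B$. All of these have degree at most $n^2$.

Let $gY(z)$ be isolated in $\Lambda\cap\Gamma$. Then $A(z)$ has rank $r^2$, since otherwise $g$ could move along a line. Distinct isolated points therefore give distinct points $z\in V$. Moreover, $z$ is isolated in $V$. Indeed, Cramer's rule solves the linear system on a neighbourhood of $z$ in $V$, so a curve in $V$ through $z$ would give a curve in $\Lambda\cap\Gamma$ through $gY(z)$.

By Lemma~\ref{interp}, the monomials in $z$ of degree at most $n^4$ span all functions on these points. Choose a basis of this function space from among them. Each coordinate of $z$ has the form $\pm p_B(X)/p_{B_0}(X)$, so multiplying by $p_{B_0}^{n^4}$ turns the chosen monomials, up to sign, into the required products.
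\end{proof}

\begin{theorem}\label{byrank}
The degrees of the rank-$r$ matroids on $[n]$ sum to at most $2^{O(n\log n)}N^{d_r}/h_r$, uniformly in $r$.
\end{theorem}
\begin{proof}
List the polynomials $g_Mq$, where $M$ is representable of rank $r$ and $q$ is one of the products given for $M$ by Lemma~\ref{mult}. If the list has length $k$, then the sum of the degrees is at most $n^2k$.

Suppose that the list satisfies a nontrivial relation with coefficients in $\{0,\pm1\}$. Among the matroids involved, let $M$ have the fewest bases, and let $\bF$ be its field from Lemma~\ref{mult}. Every other matroid $M'$ involved has a basis that is a nonbasis of $M$, so $g_{M'}$ vanishes on $\Gamma_\bF(M)$. Since $g_M$ vanishes nowhere on $\Gamma_\bF(M)$, restricting the relation contradicts Lemma~\ref{mult}.

Each listed polynomial is a product of length $T=QL+n^4$, so its coefficients have absolute value at most $c=(r!)^T$. At most $(L+1)^n(n^4+1)^n$ weights occur, and $T+n\le(1+2/n)N$. By Lemma~\ref{weight}, the span has dimension at most $H=2^{O(n\log n)}N^{d_r}/h_r$. As $\log(6cH)\le2^{O(n)}$, Lemma~\ref{sums} completes the proof.
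\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Ranks $0$ and $n$ each contribute $1$ to $W(n)$. The quantity $N^{d_r}/h_r$ is unchanged when $r$ is replaced by $n-r$. For $r+1\le n/2$ we have $d_{r+1}-d_r=n-2r-1$ and
\[h_{r+1}/h_r=(n-r-2)!/(r-1)!\le N^{n-2r-1},\]
so it is largest for $r=\lfloor n/2\rfloor$. For this $r$ we have $d_r=\frac14n^2-n+O(1)$ and
\[\ln h_r=\int_0^{n/2}\!\!\int_0^{n/2}\ln(x+y)\,dx\,dy+O(n\log n)=\tfrac14n^2\left(\ln(2n)-\tfrac32\right)+O(n\log n).\]
Substituting these and $\log N=n-\frac12\log(\pi n/2)+O(1/n)$ into Theorem~\ref{byrank} gives the result.
\end{proof}

\section{Nearly Singular Submatrices}

In this section and the next, $n=2r$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|$ for the operator norm. A matrix is \emph{Gaussian} if its entries are independent and complex with density $\pi^{-1}e^{-|x|^2}$. We use three standard facts; see \cite{edelman,tv} for the first two, while the third follows from a net argument.
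\begin{enumerate}[(G1)]
\item The singular vectors of a $k\times k$ Gaussian matrix are uniformly distributed and independent of its singular values. The squared singular values have joint density proportional to $e^{-\sum\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2$. In particular, the least singular value is at most $x$ with probability $1-e^{-kx^2}\le kx^2$.
\item If $Y$ is a $b\times a$ Gaussian matrix and $k=b-a\ge2$, then $\Ex\tr(Y^*Y)^{-1}=a/k$ and $\Ex\tr(Y^*Y)^{-2}=ab/(k^3-k)$.
\item For some constant $C_0$, an $r\times n$ Gaussian matrix has operator norm at most $C_0\sqrt n$ with probability at least $1-8^{-n}$.
\end{enumerate}

Put
\[\eps=n/\sqrt N,\qquad \rho=n^5\eps,\qquad \delta=n^{-10}.\]
A quantity is \emph{negligible} if its norm is at most $n^{O(1)}\eps$; note that this is exponentially small. Let $X$ be an $r\times n$ Gaussian matrix. Call $X$ \emph{bounded} if its $r$ singular values lie in $[n^{-5},C_0\sqrt n]$. The least singular value of $X$ is at least that of any $r\times r$ submatrix, so $X$ is bounded with probability $1-o(1)$.

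For each $r$-set $B$, let $s_B$ be the least singular value of $X_B$. Let $y_B\in\bC^r$ and $v_B\in\bC^B\subseteq\bC^n$ be corresponding unit singular vectors, so that $Xv_B=s_By_B$. Call $B$ \emph{tame} if the other singular values of $X_B$, and the absolute values of the $r$ entries of $v_B$ on $B$, are all at least $\delta$. By (G1), given $s_B$, the other squared singular values minus $s_B^2$ are distributed as the squared singular values of an $(r+1)\times(r-1)$ Gaussian matrix. Using (G2) and Markov's inequality for these, and the uniformity of $v_B$, we get
\begin{equation}\label{tame}
\Pr(B\text{ is not tame}\mid s_B)\le\tfrac12(r-1)\delta^2+r(r-1)\delta^2\le r^2\delta^2.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker X$, and define
\begin{gather*}
S=\{B\colon B\text{ is tame and }s_B\le\eps\},\qquad S^+=\{B\colon s_B\le\rho\},\\
a_B=y_Bv_B^*,\qquad b_B=X^*a_B\Pi.
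\end{gather*}
For $B\in S$, the hypersurface $p_B=0$ passes close to $X$ with normal $a_B$. The matrices $b_B$ lie in a space of dimension $r^2$, and we shall show that they are spread evenly over nearly all of it. This needs only information about pairs.

\begin{lemma}\label{pair}
Let $B\ne B'$ be $r$-sets with $|B-B'|=k$. Let $\cE$ be the event that $X$ is bounded and $B,B'$ are tame members of $S^+$. Then $\Pr(\cE)\le n^{O(1)}\eps^4$. If $k\ge r/4$, then also
\begin{gather}
\Pr\big(\cE\text{ and }|\ip{a_B}{a_{B'}}|>2n^{-1/4}\big)\le e^{-\Omega(\sqrt n)}\eps^4,\label{angle}\\
\Ex\big[\one_{\cE}\one_{B,B'\in S}|\ip{b_B}{b_{B'}}|^2\big]\le\left(\frac{r^2(r-k)^2}{k^2-1}+n^{O(1)}\eps\right)\eps^4.\label{moment}
\end{gather}
\end{lemma}
\begin{proof}
Let $C=B\cap B'$, and let $U\cong\bC^k$ be the orthogonal complement of the column space of $X_C$. Let $G,G',G_0$ be the projections to $U$ of the columns in $B-B'$, $B'-B$ and $[n]-(B\cup B')$ respectively. Let $H,H'$ be the projections to $U^\perp$ of the columns in $B-B'$ and $B'-B$. Given $X_C$, these five matrices are independent and Gaussian.

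Let $\sigma$ be the least singular value of $G$, with unit singular vectors satisfying $Gw=\sigma y$. Define $z\in\bC^C$ by $X_Cz=-Hw$, and put $\tau=(1+|z|^2)^{1/2}$. Define $\sigma',y',w',z',\tau'$ in the same way from $G'$ and $H'$. Given $X_C$, the variables $\sigma,\sigma',y,y',z,z',G_0$ are independent. The vectors $y,y'$ are uniform, and $z,z'$ are centred Gaussian vectors with covariance $(X_C^*X_C)^{-1}$.

Suppose that $\cE$ holds. Then $\|s_BX_B^{-1}-v_By_B^*\|\le s_B/\delta$, which is negligible. The rows of $X_B^{-1}$ indexed by $B-B'$ represent projection to $U$ followed by $G^{-1}$. The same rows of $v_By_B^*$ form a rank-one matrix of norm at least $\delta$. Comparing largest singular values and their singular vectors shows that $\sigma\le2s_B/\delta$, and that $y$ differs negligibly from a unimodular multiple of $y_B$. Moreover $X_B(w,z)=\sigma y$, so
\[(w,z)=\frac{\sigma}{s_B}\,(s_BX_B^{-1})y .\]
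Hence $(w,z)/\tau$ differs negligibly from a unimodular multiple of $v_B$, and $\sigma\le(1+n^{O(1)}\eps)\tau s_B$. The same holds for $B'$.

In particular, $\cE$ implies $\sigma,\sigma'\le2\rho/\delta$, so (G1) gives the bound on $\Pr(\cE)$. Independently of $\sigma$ and $\sigma'$, we have $|\ip y{y'}|>n^{-1/4}$ with probability $(1-n^{-1/2})^{k-1}$. Since $|\ip{a_B}{a_{B'}}|\le|\ip{y_B}{y_{B'}}|$, this proves \eqref{angle}.

On $\cE$, the vector $X^*y_B$ is negligible on $B$, and $|v_B-\Pi v_B|\le n^5s_B$ is negligible; likewise for $B'$. So up to a negligible error,
\[|\ip{b_B}{b_{B'}}|^2=|\ip{G_0^*y}{G_0^*y'}|^2\,\frac{|\ip z{z'}|^2}{(\tau\tau')^2}.\]
If also $B,B'\in S$, then $\sigma/\tau$ and $\sigma'/\tau'$ are at most $(1+n^{O(1)}\eps)\eps$. Integrating first over $\sigma$ and $\sigma'$ cancels the denominator, and bounds the left side of \eqref{moment} by
\[(1+n^{O(1)}\eps)\,k^2\eps^4\;\Ex|\ip{G_0^*y}{G_0^*y'}|^2\;\Ex|\ip z{z'}|^2+n^{O(1)}\eps^5.\]
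As $G_0$ has $r-k$ columns and $\Ex|\ip y{y'}|^2=1/k$, the first expectation is $(r-k)+(r-k)^2/k=r(r-k)/k$. By (G2), the second is $\Ex\tr(X_C^*X_C)^{-2}=r(r-k)/(k^3-k)$. This proves \eqref{moment}.
\end{proof}

For $I\subseteq S$, let $\cG_I=\cG_I(X)$ be the Gram matrix of $(a_B\colon B\in I)$. Call a set $I\subseteq S$ \emph{stable} if all eigenvalues of $\cG_I$ are at least $n^{-6}$.

\begin{lemma}\label{good}
There is an integer $j=r^2-O(n)$ such that the following hold with probability at least $\frac12$.
\begin{enumerate}[\upshape(i)]
\item $X$ is bounded, $|S^+|\le n^{14}$, and every member of $S^+$ is tame.
\item $|\ip{a_B}{a_{B'}}|\le2n^{-1/4}$ for all distinct $B,B'\in S^+$.
\item The sum of $\det\cG_I$ over the stable sets $I$ of size $j$ is at least $2^{-O(n^2)}n^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu=N\eps^2=n^2$. By (G1), $\Ex|S|\le n^3$ and $\Ex|S^+|\le n^{13}$. Together with \eqref{tame}, this shows that (i) holds and $|S|\le n^4$ with probability $1-o(1)$. For uniformly random $B$ and $B'$, the variable $k=|B-B'|$ is hypergeometric, with mean $r/2$ and variance $O(r)$, and $\Pr(k<r/4)\le e^{-\Omega(n)}$. Summing the probabilities in Lemma~\ref{pair} over all pairs shows that (ii) also holds with probability $1-o(1)$.

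For bounded $X$, the matrices $X^*a\Pi$ with $a\in\bC^{r\times n}$ form a space of dimension $r^2$. Let $A$ be the positive semidefinite operator $b\mapsto\sum_{B\in S}\ip b{b_B}b_B$ on this space. For unbounded $X$, put $A=0$. We claim that
\begin{equation}\label{traces}
\Ex\tr A\ge\mu(r^2-O(r)),\qquad \Ex\tr A^2\le\mu^2(r^2+O(r)).
\end{equation}

For the first bound, $\Pr(B\in S)=(1-O(1/n))r\eps^2$ by (G1) and \eqref{tame}. Given $X_B$, the variable $\xi=|X_{[n]-B}^*y_B|^2$ has mean $r$ and second moment $r(r+1)$. If $B\in S$ and $X$ is bounded, then $|b_B|^2\ge(1-n^{O(1)}\eps)\xi$. If $X$ is unbounded, then either $X_{[n]-B}$ has a singular value below $n^{-5}$ or $\|X\|>C_0\sqrt n$. By Cauchy--Schwarz, unbounded $X$ therefore contribute at most
\[(r+1)\left(\Pr(B\in S)\sqrt{rn^{-10}}+8^{-n/2}\right)=O(\eps^2)\]
to $\Ex[\one_{B\in S}\,\xi]$. Summing over $B$ gives the first bound.

For the second, $\tr A^2=\sum_{B,B'\in S}|\ip{b_B}{b_{B'}}|^2$ when $X$ is bounded. The terms with $B=B'$ contribute $O(n^2\,\Ex|S|)=O(\mu^2r)$ to the expectation. By Lemma~\ref{pair}, those with $1\le k<r/4$ contribute $o(1)$, and the rest contribute at most
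\[\mu^2r^2\,\Ex\left[\one_{k\ge r/4}\frac{(r-k)^2}{k^2-1}\right]+o(1).\]
Expanding $(1-x)^2/x^2$ about $x=\frac12$, with $x=k/r$, shows that the last expectation is $1+O(1/r)$. This proves \eqref{traces}.

It follows that $\Ex[\one_{X\text{ bounded}}\tr(A-\mu)^2]=O(\mu^2r)$. By Markov's inequality there is $j=r^2-O(n)$, with $j\le r^2$, such that with probability at least $\frac12$ we have (i), (ii) and $|S|\le n^4$, and $A$ has at least $j$ eigenvalues that are at least $\mu/2$. We deduce (iii) by an averaging argument familiar from volume sampling \cite{ab}.

Let $\cG'_I$ be the Gram matrix of $(b_B\colon B\in I)$, and let $e_i$ be the $i$th elementary symmetric function of the eigenvalues of $A$. By Cauchy--Binet, $e_i$ is the sum of $\det\cG'_I$ over the $i$-subsets $I$ of $S$. We have $e_j\ge(\mu/2)^j$ and $je_j\ge(\mu/2)e_{j-1}$, so $e_{j-1}\le e_j/2$. Summing over the $j$-subsets with $\cG'_I$ nonsingular gives
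\[\sum_I\det\cG'_I\,\tr(\cG'_I)^{-1}=\sum_I\sum_{B\in I}\det\cG'_{I-\{B\}}\le|S|e_{j-1}\le\tfrac12n^4e_j.\]
So the sets with $\tr(\cG'_I)^{-1}\le n^4$ account for at least half of $e_j$. The map $a\mapsto X^*a\Pi$ has norm at most $C_0\sqrt n$, so $\cG_I-\cG'_I/(C_0^2n)$ is positive semidefinite. These sets are therefore stable, and their determinants $\det\cG_I$ sum to at least $\frac12(n/(2C_0^2))^j$.
\end{proof}

\section{The Lower Bound}

Fix $j$ as in Lemma~\ref{good}. For a family $I$ of $j$ sets of size $r$, let $V_I\subseteq\bC^{r\times n}$ be the common zero set of $(p_B\colon B\in I)$. Call a point $X_0\in V_I$ \emph{regular} if
\begin{enumerate}[(R1)]
\item the differentials at $X_0$ of the $p_B$ with $B\in I$ are linearly independent; and
\item at most $n^{14}$ of all the $p_B$ vanish at $X_0$, and any $n^{1/5}$ or fewer of those that vanish have linearly independent differentials at $X_0$.
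\end{enumerate}
Let $Z_I$ be the union of the irreducible components of $V_I$ that contain a regular point. By (R1), each of them has dimension $s=rn-j$.

The next proof is a count of Kac--Rice type. Let $\omega_s=\pi^s/s!$ be the volume of the unit ball in $\bC^s$. We use the classical bounds for the $2s$-dimensional volume of an algebraic set $Z$ of pure dimension $s$ inside a ball of radius $t$ (see \cite{chirka}). This volume is at most $\deg(Z)\omega_st^{2s}$, and is at least $\omega_st^{2s}$ if the centre of the ball lies on $Z$.

\begin{theorem}\label{degrees}
$\sum_I\deg(Z_I)\ge2^{-O(n^2)}(N/n)^j$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the set of matrices satisfying (i)--(iii) of Lemma~\ref{good}. The Gaussian density is at most $\pi^{-rn}$, so $\Omega$ has Lebesgue measure at least $1$. Let $\Omega_I$ be the set of $X\in\Omega$ for which $I$ is a stable subset of $S$. Since $n/\eps^2=N/n$, by (iii) it suffices to prove that
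\begin{equation}\label{integral}
\int_{\Omega_I}\det\cG_I(X)\,dX\le2^{O(n^2)}\eps^{2j}\deg(Z_I).
\end{equation}

We first show that each $X\in\Omega_I$ is within distance $\rho$ of a regular point of $V_I$. Let $B\in S^+$ and $|Y|\le\rho$. Write $X_B+Y_B$ in the singular bases of $X_B$ and take a Schur complement. As $B$ is tame, $p_B(X+Y)$ is a nowhere vanishing holomorphic function times
\[f_B(Y)=s_B+\ip Y{a_B}+q_B(Y),\]
where $q_B(0)=0$ and the derivative of $q_B$ has norm $O(\rho/\delta)$, which is negligible. By stability, the linear map $Y\mapsto(\ip Y{a_B})_{B\in I}$ has a right inverse $J$ of norm at most $n^3$. Since $|(s_B)_{B\in I}|\le r\eps$, the map
\[Y\mapsto-J\big((s_B+q_B(Y))_{B\in I}\big)\]
is a contraction of the ball $|Y|\le\rho$ into itself. Its fixed point gives $X_0=X+Y\in V_I$.

If $p_B(X_0)=0$, then $B\in S^+$. Up to a nonzero scalar, the differential of $p_B$ at $X_0$ then differs negligibly from $\ip{\cdot}{a_B}$. So (R1) follows from stability. By (ii), the Gram matrix of any $n^{1/5}$ or fewer of these rescaled differentials is strictly diagonally dominant, and with (i) this gives (R2).

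Now let $P$ be a maximal subset of $\Omega_I$ with pairwise distances greater than $4\rho$. The balls of radius $2\rho$ about the points of $P$ are disjoint, and each contains a ball of radius $\rho$ centred on $Z_I$. They all lie in the ball of radius $C_0n$ about the origin. Hence
\begin{equation}\label{net}
|P|\,\omega_s\rho^{2s}\le\deg(Z_I)\,\omega_s(C_0n)^{2s}\le e^{\pi C_0^2n^2}\deg(Z_I).
\end{equation}

Every $X'\in\Omega_I$ has the form $X+Y$ with $X\in P$ and $|Y|\le4\rho$. Let $B\in I$, and let $y'_B,v'_B$ be the singular vectors belonging to $X'$. By tameness they differ negligibly from unimodular multiples of $y_B,v_B$. By stability, it follows that $\det\cG_I(X')\le2\det\cG_I(X)$. Also
\[|y_B^*Yv'_B|\le|X'v'_B|+|y_B^*X_B|\le2\eps,\]
so $|\ip Y{a_B}|=|y_B^*Yv_B|\le3\eps$. Split $Y$ into its components along and orthogonal to the span of $(a_B\colon B\in I)$. This shows that, for a given $X\in P$, the possible $Y$ have measure at most
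\[\omega_s(4\rho)^{2s}(9\pi\eps^2)^j/\det\cG_I(X).\]
The integral in \eqref{integral} is thus at most $2|P|\,\omega_s(4\rho)^{2s}(9\pi\eps^2)^j$, and \eqref{net} completes the proof.
\end{proof}

Theorem~\ref{degrees} does not yet bound $W(n)$. Further minors might vanish on a component of $Z_I$, and that component could then be counted for many different $I$. Adding two elements removes these coincidences.

\begin{lemma}\label{colour}
The sum of $\deg_\bC(M)$ over the rank-$(r+1)$ matroids $M$ on a set of size $n+2$ is at least $\sum_I\deg(Z_I)$.
\end{lemma}
\begin{proof}
Call the new elements $e_0$ and $e_1$. For $\alpha\in\bC^r$ and $\beta\in\bC^n$, let
\[\widehat X(X,\alpha,\beta)=\begin{pmatrix}X&0&\alpha\\ \beta^{\mathsf T}&1&1\end{pmatrix}.\]
For $c\in\{0,1\}$, the minor of this matrix on $B\cup\{e_c\}$ is $p_B(X-c\alpha\beta^{\mathsf T})$.

Fix $I$, a component $Z$ of $Z_I$ and a regular point $X_0\in Z$. Write $\ell_B$ for the differential of $p_B$ at $X_0$. Suppose that $B\notin I$, that $p_B(X_0)=0$, and that $\ell_B$ is a linear combination of $(\ell_{B'}\colon B'\in I)$. By (R2), there are at most $n^{14}$ such sets $B$, and each combination has at least $n^{1/5}-1$ nonzero coefficients. Since $n^{14}2^{2-n^{1/5}}<1$, a random choice gives a colouring $\chi\colon I\to\{0,1\}$ that is not constant on the support of any of these combinations.

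Let $\widehat V\subseteq\bC^{(r+1)\times(n+2)}$ be the common zero set of the minors on $B\cup\{e_{\chi(B)}\}$ for $B\in I$. By (R1), it is smooth at $\widehat X(X_0,0,0)$. Let $\widehat Z$ be its unique component through this point, and let $M$ be the matroid represented by a general point of $\widehat Z$. By (R2), $X_0$ has rank $r$, so $M$ has rank $r+1$. The space $\Gamma_\bC(M)$ lies in $\widehat V$ and contains a dense subset of $\widehat Z$, so $\widehat Z$ is a component of its closure.

We claim that if $B\subseteq[n]$ and $B\cup\{e_c\}$ is a nonbasis of $M$, then $B\in I$ and $c=\chi(B)$. Taking $\alpha=0$ and $\beta=0$ shows that $p_B$ vanishes on $V_I$ near $X_0$. Hence $\ell_B=\sum_{B'\in I}\lambda_{B'}\ell_{B'}$ for some scalars $\lambda_{B'}$. By the implicit function theorem there is a holomorphic map $E\mapsto X(E)$, defined near $0\in\bC^{r\times n}$, with $X(0)=X_0$ and
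\[p_{B'}(X(E)-\chi(B')E)=0\qquad(B'\in I).\]
Its derivative $D$ at $0$ satisfies $\ell_{B'}\circ D=\chi(B')\ell_{B'}$. For any $\alpha,\beta$ and small $t$, put $E=t^2\alpha\beta^{\mathsf T}$. Then $\widehat X(X(E),t\alpha,t\beta)\in\widehat Z$, so $p_B(X(E)-cE)=0$. Thus $\ell_B\circ D$ and $c\ell_B$ agree on all rank-one matrices, and hence everywhere. That is,
\[\sum_{B'\in I}\lambda_{B'}(\chi(B')-c)\ell_{B'}=0.\]
By (R1), $\chi$ equals $c$ on the support of $\lambda$. The choice of $\chi$ forces $B\in I$, and then $c=\chi(B)$, as claimed.

So $M$ determines $I$ and $\chi$. Identify the affine space $\Lambda$ of matrices $\widehat X(X,0,0)$ with $\bC^{r\times n}$. Then $Z\subseteq\widehat Z\cap\Lambda\subseteq V_I$, so $Z$ is a component of $\widehat Z\cap\Lambda$. By B\'ezout's inequality, the degrees of the components of $\widehat Z\cap\Lambda$ sum to at most $\deg(\widehat Z)$. The pairs $(I,Z)$ that lead to a given $\widehat Z$ therefore have total degree at most $\deg(\widehat Z)$, and the lemma follows.
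\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We have $j=\frac14n^2-O(n)$ and $\log(N/n)=n-\frac32\log n+O(1)$. By Theorem~\ref{degrees} and Lemma~\ref{colour}, for even $n$ the sum of $\deg_\bC(M)$ over the matroids on $[n+2]$ is at least $2^{n^3/4-(3/8)n^2\log n-O(n^2)}$. Adding a loop does not change the degree, so the same holds on $[n+3]$. Shifting $n$ by at most $3$ changes the exponent by $O(n^2)$. This proves the lower bound, and Theorem~\ref{upper} gives the upper bound.
\end{proof}

\section{The Average Degree}\label{last}

B\'ezout's inequality gives $\deg(Z_I)\le r^j$. So by Theorem~\ref{degrees}, at least $2^{-O(n^2)}(N/n^2)^j$ families $I$ have $Z_I\ne\varnothing$, and the proof of Lemma~\ref{colour} turns these into distinct matroids. Hence
\[\log R(n)\ge\tfrac14n^3-\tfrac58n^2\log n-O(n^2).\]
The conjecture in \cite{nelson} predicts a matching upper bound, which we have not proved. By Theorem~\ref{lower}, that upper bound is equivalent to the statement that the average degree $W(n)/R(n)$ of a representable matroid is $n^{n^2/4}2^{O(n^2)}$.

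For $W(n)$ itself, the first undetermined term has order $n^2$. Our lower bound loses at this order by leaving $O(n)$ dimensions unused, by spending two elements on the colouring, and through the constants in the volume estimates. We expect the upper bound to be the correct one.

\begin{conjecture}
$\log W(n)=\frac14n^3-\frac38n^2\log n-(\gamma+o(1))n^2$.
\end{conjecture}

\end{document}
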